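\documentclass[journal,draftcls,onecolumn,letterpaper,11pt]{IEEEtran}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\Pro}{\mathsf{P}}
\newcommand{\Exp}{\mathsf{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\bL}{\boldsymbol{L}}

\begin{document}

\title{A short proof of asymptotic optimality for sequential anomaly identification under generalized error metrics}
\author{Claude}
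\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The identification of anomalous data sources is considered in a sequential setting where only some sources can be observed at a time, and a prescribed number of mistakes is tolerated, either in total or separately for false positives and false negatives. Tsopelakos and Fellouris showed that the sum-intersection rule and the leap rule, combined with a suitable probabilistic sampling rule, minimize the expected stopping time to first order as the error probabilities vanish. A short, self-contained proof of this theorem is given. The two error metrics are treated together, through a Lipschitz function of the log-likelihood ratios, and one maximal inequality serves for both the lower and the upper bound. Only finite Kullback--Leibler numbers are needed, in place of moments of order greater than four. Two boundary clauses of the original statement are shown to be false as printed, and are proved in corrected form.
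\end{abstract}

\section{Introduction}\label{sec:intro}

An operator who monitors many links, sensors or frequency bands can often inspect only a few of them at once, and must still decide quickly which ones are anomalous. Such a task calls for three rules: which sources to observe next, when to stop, and which sources to report. It is an instance of the sequential design of experiments \cite{chernoff,nitinawarat}, and it has been studied, with control of the probability of making any mistake at all, in \cite{cohen,tf23} and, for composite hypotheses, in \cite{tfm}.

A decision can be reached much sooner if a few mistakes are tolerated. For the case where all sources are always observed, Song and Fellouris \cite{sf} introduced the \textit{sum-intersection rule}, which controls the probability of $k$ or more mistakes, and the \textit{leap rule}, which controls the probabilities of $k_1$ or more false positives and of $k_2$ or more false negatives. Tsopelakos and Fellouris \cite{tf} added a sampling constraint. Their main theorem, which they state in parts \cite[Theorems 4.1--4.3, 5.1, 5.2 and 6.3]{tf}, says that, for each of the two metrics,
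(i) every admissible policy needs an expected time of at least $|\log\alpha|/v_A$ to first order, where $\alpha$ is the error level and $v_A$ is the value of a max-min problem,
(ii) the corresponding rule of \cite{sf} attains this bound whenever each source is sampled often enough, and
(iii) certain probabilistic sampling rules meet this requirement for every set of anomalous sources.

The proof in \cite{tf} handles the two metrics separately. Each lower bound is a tail estimate, which rests on a combinatorial lemma, a strong law for martingales, and results from \cite{sf}. Each upper bound rests on a complete convergence lemma from \cite{tf23}. The analysis of the sampling rules uses a consistency theorem from \cite{tf23} and Rosenthal's inequality, and needs moments of order greater than four. Related general results do not cover this setting. Degenne and Koolen \cite{dk} allow several correct answers, but observe one sub-Gaussian exponential-family source at a time and analyze a different policy. Degenne and Serr\'e \cite{ds} allow general distributions, but a single correct answer. Liu and Song \cite{ls} prove second-order optimality of the two rules of \cite{sf}, under full sampling and with second moments.

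In the present work, we prove (i)--(iii) for both metrics by one argument. We associate with each metric a homogeneous, Lipschitz function $\Phi$ of the log-likelihood ratios (LLRs), and proceed in three steps.
\begin{enumerate}
\item The inequality $\log x\le x$ shows that the \textit{expected} value of $\Phi$ upon stopping is at least $|\log\alpha|$, to first order, for every admissible policy. The two rules of \cite{sf} stop no later than $\Phi$ reaches a level of this size.
\item One maximal inequality allows us to replace the LLRs by their drifts up to any stopping time. Along the drifts, $\Phi$ grows at rate at most $v_A$, and at this rate for the optimal sampling frequencies. This gives both (i) and (ii).
\item A one-step bound on the square root of the likelihood ratio shows that the sign of each LLR is wrong only finitely often on average, which leads to (iii).
\end{enumerate}
No result of \cite{tf,sf,tf23} is used, and the max-min problem does not have to be solved. The proof needs no moments beyond the first, and it also gives an optimal policy when the sampling budget is not an integer.

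Two clauses of the theorem are false as printed in \cite{tf}. The familywise constant omits a term when very few or almost all sources are anomalous, and the clause in which one error level stays fixed omits a factor. We disprove the printed clauses and prove the correct ones. All other assertions in (i)--(iii) are obtained as stated, for the same rules and thresholds.

Several ingredients are borrowed. The union bound for error control, and the idea of adapting the change of measure to the decision, come from \cite{sf}. Maximizing over the possible answers, as $\Phi$ does, is the principle behind the stopping rules in \cite{dk,gk21}, and the rules of \cite{sf} are compared with a Bayesian rule of this kind in \cite{ls}. Bounding the expectation of an extremum of stopped LLRs, and then its fluctuation, goes back to Hoeffding \cite{hoeffding}. Truncation is a standard device of renewal theory (see, e.g., \cite{chow}), and exponential bounds on likelihood ratios are used for consistency in \cite{chernoff,nitinawarat}. Our contribution is to combine these so that the tail estimates, the case distinctions and the extra moments are no longer needed.

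Section \ref{sec:formul} describes the two problems, and Section \ref{sec:maxmin} introduces $\Phi$. Sections \ref{sec:lb}, \ref{sec:crit} and \ref{sec:prob} contain parts (i), (ii) and (iii), which are collected in Theorem \ref{th:main}. Section \ref{sec:corr} presents the two corrections, and Section \ref{sec:con} concludes. The proofs are in the appendices.

Regarding notation, $\bN:=\{1,2,\ldots\}$, $[M]:=\{1,\ldots,M\}$, and $\triangle$ is the symmetric difference. For $\lambda\in\bR^M$ and $C\subseteq[M]$ we set $\lambda_C:=\sum_{i\in C}\lambda_i$. Products of vectors, absolute values $|\lambda|$, and positive and negative parts $\lambda^+,\lambda^-$ are taken coordinatewise. An empty sum is $0$, and an empty minimum is $\infty$. The relations $x\sim y$, $x\gtrsim y$ and $x\lesssim y$ mean $\lim x/y=1$, $\liminf x/y\ge1$ and $\limsup x/y\le1$.

\section{Problem formulation}\label{sec:formul}

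The model is that of \cite{tf}. There are $M$ independent sources, and source $i$ generates iid observations $X_i(n)$, $n\in\bN$. Their density with respect to a $\sigma$-finite measure $\nu_i$ is $f_{1i}$ if the source is anomalous, and $f_{0i}$ otherwise. We write $\Pro_A$ and $\Exp_A$ when $A\subseteq[M]$ is the set of anomalous sources. Independent uniform random vectors $Z(0),Z(1),\ldots$ are available for randomization.

A \textit{sampling rule} $R$ selects at each time $n\in\bN$ an $\cF_{n-1}$-measurable set $R(n)\subseteq[M]$, where $\cF_n$ is generated by $Z(0),\ldots,Z(n)$ and by the $X_i(m)$ with $i\in R(m)$, $m\le n$. A \textit{policy} $(R,T,\Delta)$ consists of a sampling rule, an $\{\cF_n\}$-stopping time $T\ge1$, and an $\cF_T$-measurable set $\Delta$ of sources declared anomalous. Events that involve $\Delta$ are understood to be intersected with $\{T<\infty\}$. We set
\[
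R_i(n):=\mathbf 1\{i\in R(n)\},\qquad N_i(n):=\sum_{m=1}^nR_i(m),\qquad \pi_i(n):=N_i(n)/n,
\]
and drop the index $i$ to denote the corresponding vectors.

\subsection{The sampling constraint}

For a given real $K\in(0,M]$, we require that
\begin{equation}\label{samp}
\pi(T)\in\cD(K):=\Big\{c\in[0,1]^M:\ \sum_{i=1}^Mc_i\le K\Big\}.
\end{equation}

\subsection{The error constraints}

In the \textit{misclassification problem}, $k\in[M]$ is given, and we require that
\begin{equation}\label{err1}
\Pro_A(|A\triangle\Delta|\ge k)\le\alpha,\qquad\forall\,A\subseteq[M].
\end{equation}
In the \textit{familywise problem}, $k_1,k_2\in\bN$ with $k_1+k_2\le M$ are given, and we require that
\begin{equation}\label{err2}
\Pro_A(|\Delta\setminus A|\ge k_1)\le\alpha,\qquad\Pro_A(|A\setminus\Delta|\ge k_2)\le\beta,\qquad\forall\,A\subseteq[M].
\end{equation}
In either problem, a policy is \textit{admissible} if it satisfies \eqref{samp} and the error constraint, and $\cJ_A$ is the infimum of $\Exp_A[T]$ over admissible policies. Unless stated otherwise, limits are taken as $\alpha\to0$ and, in the familywise problem, with $|\log\alpha|\sim r|\log\beta|$ for a fixed $r\in(0,\infty)$. In the misclassification problem we set $r:=1$.

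\subsection{Distributional assumptions}

Let $g_i:=\log(f_{1i}/f_{0i})$. Our only assumption is that, for every $i\in[M]$,
\begin{equation}\label{KL}
I_i:=\int g_i\,f_{1i}\,d\nu_i\in(0,\infty),\qquad J_i:=-\int g_i\,f_{0i}\,d\nu_i\in(0,\infty).
\end{equation}
The vector $\Lambda(n)$ of LLRs and its drift per observation under $\Pro_A$ are given by
\[
\Lambda_i(n):=\sum_{m=1}^nR_i(m)\,g_i(X_i(m)),\qquad
\mu_i:=\begin{cases}I_i,&i\in A,\\-J_i,&i\notin A.\end{cases}
\]
We use three textbook facts. The first is Wald's likelihood ratio identity,
\begin{equation}\label{wald}
\Pro_C(\Gamma)=\Exp_A\big[e^{\Lambda_C(T)-\Lambda_A(T)};\,\Gamma\big],\qquad\Gamma\in\cF_T,\quad\Gamma\subseteq\{T<\infty\}.
\end{equation}
The other two concern a martingale $\xi$ with $\xi_0=0$. Doob's inequality states that $\Exp[\sup_n\xi_n^2]\le4\sup_n\Exp[\xi_n^2]$. The Azuma--Hoeffding inequality states that $\Pro(\xi_n\le-\epsilon n)\le e^{-\epsilon^2n/2}$ for $\epsilon>0$ if the increments lie in $[-1,1]$.

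\section{A common max-min optimization problem}\label{sec:maxmin}

In this section, we define the function $\Phi$ and relate it to the constants of \cite{tf}. For $x\in[0,\infty)^M$ and $B\subseteq[M]$, let
\[
S_\kappa(x;B):=\min\{x_U:\ U\subseteq B,\ |U|=\kappa\}
\]
be the sum of the $\kappa$ smallest entries of $x$ on $B$, which is $\infty$ if $|B|<\kappa$.

\begin{definition}\label{def:phi}
For $\lambda\in\bR^M$, in the misclassification and the familywise problem respectively, we set
\begin{align}
\Phi(\lambda)&:=S_k(|\lambda|;[M]),\label{phi1}\\
\Phi(\lambda)&:=\max_{B\subseteq[M]}\ \min\big\{S_{k_1}(\lambda^+;B),\ r\,S_{k_2}(\lambda^-;B^c)\big\}.\label{phi2}
\end{align}
In either problem, we set
\begin{equation}\label{vA}
v_A:=\max_{c\in\cD(K)}\Phi(c\mu),
\end{equation}
and we denote by $c^*(A)$ an arbitrary maximizer.
\end{definition}

The function in \eqref{phi2} is finite, because $|B|\ge k_1$ or $|B^c|\ge k_2$ for every $B$. Being built from sums, minima and maxima, $\Phi$ is nonnegative, positively homogeneous and Lipschitz. The map $x\mapsto\Phi(x\mu)$ is nondecreasing in each coordinate on $[0,\infty)^M$. It is positive when all $x_i>0$ (take $B=A$ in \eqref{phi2}), so $0<v_A<\infty$.

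The maximum in \eqref{phi2} is found by sorting. Suppose that $\lambda_i\ge0$ on a set $D$ and $\lambda_i\le0$ on $D^c$. Let $\hat\lambda_1\le\hat\lambda_2\le\cdots$ be the entries of $|\lambda|$ on $D$, and $\check\lambda_1\le\check\lambda_2\le\cdots$ those on $D^c$, both lists being continued by $\infty$. Arrange the sources in decreasing order of $\lambda_i$, with those of $D$ first, and let $B_l$ consist of the first $|D|+l$ of them.

\begin{lemma}\label{lem:sort}
Let $0\le|D|+l\le M$. Among the sets $B$ of size $|D|+l$, the set $B_l$ maximizes both $S_{k_1}(\lambda^+;B)$ and $S_{k_2}(\lambda^-;B^c)$, and
\begin{equation}\label{sorted}
S_{k_1}(\lambda^+;B_l)=\sum_{i=1+l^-}^{k_1-l}\hat\lambda_i,\qquad
S_{k_2}(\lambda^-;B_l^c)=\sum_{i=1+l^+}^{k_2+l}\check\lambda_i.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Appendix \ref{app:A}.
\end{IEEEproof}

We next express $v_A$ in the notation of \cite{tf}. For a list $\bL$ of positive numbers, let $\cV(c;\kappa,\bL)$ be the sum of the $\kappa$ smallest products $c_iL_i$, or $\infty$ if there are fewer than $\kappa$. Set
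\begin{align*}
V(\kappa,K,\bL)&:=\max_c\ \cV(c;\kappa,\bL),\\
W(\kappa_1,\kappa_2,K,\bL_1,\bL_2,r)&:=\max_{c=(\hat c,\check c)}\min\{\cV(\hat c;\kappa_1,\bL_1),\ r\,\cV(\check c;\kappa_2,\bL_2)\},
\end{align*}
where the entries of $c$ lie in $[0,1]$ and add up to at most $K$. Let $\bI_l(A)$ and $\bJ_l(A)$ be the lists $(I_i)_{i\in A}$ and $(J_i)_{i\notin A}$ without their $l$ smallest entries, and let $\boldsymbol F(A):=(|\mu_i|)_{i\in[M]}$.

In the misclassification problem, \eqref{vA} reads $v_A=V(k,K,\boldsymbol F(A))$. In the familywise problem we have the following.

\begin{lemma}\label{lem:const}
In the familywise problem,
\begin{equation}\label{vW}
v_A=\max_lW_l,\qquad W_l:=W\big(k_1-l^+,\,k_2-l^-,\,K,\,\bI_{l^-}(A),\,\bJ_{l^+}(A),\,r\big),
\end{equation}
where $-k_2<l<k_1$ and $0\le|A|+l\le M$. Any vector that attains a largest $W_l$, completed by zeros at the deleted sources, is a maximizer in \eqref{vA}. In particular,
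\begin{equation}\label{vext}
v_\emptyset=r\,V(k_2,K,\bJ_{k_1-1}(\emptyset)),\qquad v_{[M]}=V(k_1,K,\bI_{k_2-1}([M])).
\end{equation}
\end{lemma}

\begin{IEEEproof}
Appendix \ref{app:A}.
\end{IEEEproof}

\begin{remark}
The target frequencies in \cite{tf} are the maximizers of least $\ell^1$ norm, which are computed there by two algorithms. Since our results hold for every maximizer, that computation is neither used nor repeated. Formula \eqref{vW} is compared with \cite[Definition 4.1]{tf} in Section \ref{sec:corr}.
\end{remark}

\section{Universal asymptotic lower bounds}\label{sec:lb}

In this section, we fix $A\subseteq[M]$ and treat both problems together. The first lemma replaces the LLRs by their drifts. It will be used again for the upper bound.

\begin{lemma}\label{lem:max}
For every $\epsilon>0$ there is a constant $Q_\epsilon$ such that, for every sampling rule and every stopping time with $\Exp_A[T]<\infty$,
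\[
\Exp_A\Big[\max_{0\le n\le T}\big|\Phi(\Lambda(n))-\Phi(N(n)\mu)\big|\Big]\le\epsilon\,\Exp_A[T]+Q_\epsilon.
\]
\end{lemma}

\begin{IEEEproof}
Appendix \ref{app:B}.
\end{IEEEproof}

The second lemma says that the error constraint forces $\Phi$ to be large upon stopping, whatever the decision.

\begin{lemma}\label{lem:evid}
Consider a policy that satisfies \eqref{err1} (resp.\ \eqref{err2}), and let $h:=|\log\alpha|$ (resp.\ $h:=|\log\alpha|\wedge r|\log\beta|$). Then, for every $B\subseteq[M]$,
\begin{equation}\label{evid}
\Exp_A[\Phi(\Lambda(T));\,\Delta=B]\ge h\,\Pro_A(\Delta=B)-(1\vee r)\,2^M.
\end{equation}
In the familywise problem, if $|B|<k_1$, then \eqref{evid} also holds with $h:=r|\log\beta|$.
\end{lemma}

\begin{IEEEproof}
Appendix \ref{app:B}.
\end{IEEEproof}

\begin{theorem}\label{th:lb}
In both problems, $\cJ_A\gtrsim|\log\alpha|/v_A$.
\end{theorem}

\begin{IEEEproof}
Consider an admissible policy with $\Exp_A[T]<\infty$. By homogeneity and \eqref{samp}, $\Phi(N(T)\mu)=T\,\Phi(\pi(T)\mu)\le v_AT$. Lemma \ref{lem:max} and the sum of \eqref{evid} over $B$ therefore give
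\begin{equation}\label{chain}
(v_A+\epsilon)\,\Exp_A[T]+Q_\epsilon\ \ge\ \Exp_A[\Phi(\Lambda(T))]\ \ge\ h-(1\vee r)\,4^M.
\end{equation}
The constants do not depend on the policy, and $h\sim|\log\alpha|$. We take the infimum over policies, let $\alpha\to0$, and then let $\epsilon\to0$.
\end{IEEEproof}

\section{A criterion for asymptotic optimality}\label{sec:crit}

In this section, we recall the two rules of \cite{sf}, with the thresholds used in \cite{tf}, and compare them with
\[
\tau_h:=\inf\{n\in\bN:\ \Phi(\Lambda(n))\ge h\},\qquad h>0.
\]

\subsection{The case of generalized misclassification error rate}

The sum-intersection rule is
\begin{equation}\label{si}
T_{si}:=\tau_d,\qquad\Delta_{si}:=\{i:\Lambda_i(T_{si})>0\},\qquad d:=|\log\alpha|+\log\binom Mk.
\end{equation}

\subsection{The case of generalized familywise error rates}

Let $\fD_n:=\{i:\Lambda_i(n)\ge0\}$, and define $\hat\Lambda_i(n)$ and $\check\Lambda_i(n)$ as in Lemma \ref{lem:sort}, with $\lambda=\Lambda(n)$ and $D=\fD_n$. The leap rule stops at the first time $n$, denoted by $T_{leap}$, at which
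\begin{equation}\label{leap}
\sum_{i=1+l^-}^{k_1-l}\hat\Lambda_i(n)\ge b\qquad\text{and}\qquad\sum_{i=1+l^+}^{k_2+l}\check\Lambda_i(n)\ge a
\end{equation}
for some integer $l$ with $-k_2<l<k_1$, where
\[
a:=|\log\beta|+\log\Big(2^{k_2}\binom M{k_2}\Big),\qquad b:=|\log\alpha|+\log\Big(2^{k_1}\binom M{k_1}\Big).
\]
Its decision $\Delta_{leap}$ consists of the $|\fD_n|+l$ sources with the largest LLRs, for any such $l$. It is $\emptyset$ if this number is negative, and $[M]$ if it exceeds $M$. The cases $l\ge0$ and $l<0$ correspond to the stopping times $\hat\tau(l)$ and $\check\tau(-l)$ of \cite{tf}.

\begin{lemma}\label{lem:leap}
$T_{leap}$ is the first time $n$ at which some $B\subseteq[M]$ satisfies
\begin{equation}\label{cert}
S_{k_1}(\Lambda^+(n);B)\ge b\qquad\text{and}\qquad S_{k_2}(\Lambda^-(n);B^c)\ge a,
\end{equation}
and $\Delta_{leap}$ is such a set. In particular, $T_{leap}\le\tau_{b\vee ra}$.
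\end{lemma}

\begin{IEEEproof}
Appendix \ref{app:A}.
\end{IEEEproof}

\subsection{The criterion}

From now on, $(T^*,\Delta^*)$ stands for the sum-intersection rule in the misclassification problem, and for the leap rule in the familywise problem.

\begin{theorem}\label{th:crit}
Fix a sampling rule $R$.
\begin{itemize}
\item[(i)] The policy $(R,T^*,\Delta^*)$ satisfies the error constraint.
\item[(ii)] Fix $A\subseteq[M]$, and suppose that
\begin{equation}\label{crit}
\sum_{n=1}^\infty\Pro_A\big(\pi_i(n)<c_i^*(A)-\epsilon\big)<\infty,\qquad\forall\,i\in[M],\ \epsilon>0.
\end{equation}
Then $\Exp_A[\tau_h]\lesssim h/v_A$ as $h\to\infty$. If the policy also satisfies \eqref{samp}, then
\begin{equation}\label{AO}
\Exp_A[T^*]\sim\cJ_A\sim\frac{|\log\alpha|}{v_A}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{IEEEproof}
Appendix \ref{app:C}.
\end{IEEEproof}

\section{Asymptotically optimal probabilistic sampling rules}\label{sec:prob}

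In this section, we show how to meet \eqref{crit} for all $A$ at once. Let $\cG_n\subseteq\cF_n$ be generated by the sets sampled and the values observed up to time $n$. A sampling rule is \textit{probabilistic} if there are numbers $c_i(n,D)\in[0,1]$ such that
\begin{equation}\label{prob}
\Pro_A(i\in R(n)\,|\,\cG_{n-1})=c_i(n,\fD_{n-1}),\qquad\forall\,i,\,n,\,A.
\end{equation}
We assume that, for some $c_0>0$ and $\delta\in[0,1)$, and for all $i$ and $D$,
\begin{equation}\label{design}
c_i(n,D)\ge c_0\,n^{-\delta}\quad\forall\,n\in\bN,\qquad\qquad\liminf_{n\to\infty}c_i(n,D)\ge c_i^*(D).
\end{equation}
Both designs in \cite[Theorem 6.3]{tf} are of this form. The first is $c_i(n,D)=c_i^*(D)$ when all these numbers are positive, and then $\delta=0$. The second perturbs $c^*(D)$ by $O(n^{-\delta})$, with $0<\delta<1/2$, so that the first condition in \eqref{design} holds. Another choice, which always lies in $\cD(K)$, is
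\begin{equation}\label{mix}
c_i(n,D):=(1-n^{-1/2})\,c_i^*(D)+n^{-1/2}K/M.
\end{equation}

To cover non-integer $K$, we also consider the \textit{rounding rule}, a variant of the cumulative tracking in \cite{gk16}. It is defined recursively by
\begin{equation}\label{round}
N_i(n):=\Big\lfloor\sum_{m=1}^nc_i(m,\fD_{m-1})\Big\rfloor,
\end{equation}
which is possible because the right-hand side has increments in $\{0,1\}$.

\begin{proposition}\label{prop:samp}
If \eqref{design} holds, and $R$ satisfies \eqref{prob} or \eqref{round}, then \eqref{crit} holds for every $A\subseteq[M]$.
\end{proposition}

\begin{IEEEproof}
Appendix \ref{app:C}.
\end{IEEEproof}

The main theorem now follows.

\begin{theorem}\label{th:main}
Suppose \eqref{KL} holds. Let $R$ be either
\begin{itemize}
\item[(i)] a probabilistic sampling rule that satisfies \eqref{design} and never samples more than $K$ sources at a time, or
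\item[(ii)] the rounding rule based on \eqref{mix}.
\end{itemize}
Then, in both problems, the policy $(R,T^*,\Delta^*)$ is admissible, and
\[
\Exp_A[T^*]\sim\cJ_A\sim\frac{|\log\alpha|}{v_A},\qquad\forall\,A\subseteq[M].
\]
Here $v_A=V(k,K,\boldsymbol F(A))$ in the misclassification problem, and $v_A$ is given by \eqref{vW} in the familywise problem.
\end{theorem}

\begin{IEEEproof}
In both cases $\sum_iN_i(n)\le Kn$ for all $n$, so \eqref{samp} holds. We apply Proposition \ref{prop:samp} and Theorem \ref{th:crit}.
\end{IEEEproof}

\begin{remark}
For integer $K$, systematic sampling \cite{madow} gives a rule as in (i). Place disjoint intervals with the lengths \eqref{mix} in $[0,K)$, and sample the sources whose intervals meet a uniformly shifted copy of the integers.
\end{remark}

\section{Two corrections to the original statement}\label{sec:corr}

For the misclassification problem, the above conclusions are those of \cite{tf}. For the familywise problem, they differ in two places.

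\subsection{A missing term in the constant}

Let $0<|A|<M$, and denote by $v_A^\circ$ the constant in \cite[Definition 4.1]{tf}. The terms $W_l$ in \eqref{vW} with $l\ge0$ are of three kinds.
\begin{itemize}
\item If $k_1-|A|\le l\le|A^c|-k_2$, both sums in $W_l$ are finite.
\item If $l\ge l_0:=(|A^c|-k_2+1)^+$, then $W_l=V(k_1-l,K,\bI_0(A))$, which is largest at $l=l_0$.
\item If $l<k_1-|A|$, then $W_l=r\,V(k_2,K,\bJ_l(A))$, which is largest at $l=k_1-1-|A|$.
\end{itemize}
The constant $v_A^\circ$ is the maximum of the terms of the first kind, of $W_{l_0}$ if $l_0<k_1$, and of their counterparts for $l\le0$. A term of the third kind is among these only if $l=0$. Therefore,
\[
v_A=\max\big\{v_A^\circ,\ \ r\,V(k_2,K,\bJ_{k_1-1-|A|}(A)),\ \ V(k_1,K,\bI_{k_2-1-|A^c|}(A))\big\},
\]
where the second entry is present only if $|A|\le k_1-2$, and the third only if $|A^c|\le k_2-2$.

Whenever $v_A=v_A^\circ$, and in particular for $k_1-1\le|A|\le M-k_2+1$, the target frequencies of \cite{tf} attain a largest $W_l$, and our theorems contain the original ones. Whenever $v_A>v_A^\circ$, the policy in Theorem \ref{th:main} violates the lower bound claimed in \cite[Theorem 4.3]{tf}.

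The latter case does occur. Let $M=4$, $K=1$, $k_1=3$, $k_2=1$, $r=2$, $|A|=1$, and $I_i=J_i=1$ for all $i$. Then $(W_0,W_1,W_2)=(2/3,\,1,\,2/3)$, so $v_A^\circ=2/3$ and $v_A=1$. The reason is that declaring two sources anomalous cannot produce three false positives, so it is enough to verify that the other two are not anomalous.

\subsection{A fixed error level}

Set $V_0:=V(k_2,K,\bJ_{k_1-1}(\emptyset))$. By \eqref{vext} and Theorem \ref{th:main}, $\cJ_\emptyset\sim|\log\beta|/V_0$ when $|\log\alpha|\sim r|\log\beta|\to\infty$. In \cite[Theorems 4.2 and 5.2]{tf}, this is claimed for fixed $\alpha$. The upper bound is then still true, but the lower bound is not.

\begin{proposition}\label{prop:fixed}
Fix $\alpha\in(0,1)$ and let $\beta\to0$. If \eqref{crit} holds for $A=\emptyset$, then $\Exp_\emptyset[T_{leap}]\lesssim|\log\beta|/V_0$. Moreover,
\[
\cJ_\emptyset\sim(1-\alpha)\,\frac{|\log\beta|}{V_0}.
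\]
The symmetric statements hold for $A=[M]$, with $\beta$ fixed and $\alpha\to0$.
\end{proposition}

\begin{IEEEproof}
Appendix \ref{app:C}.
\end{IEEEproof}

\section{Conclusion}\label{sec:con}

We have derived the first-order optimality of the sum-intersection and leap rules under a sampling constraint from the behavior of one statistic. The error constraint bounds its expectation upon stopping from below, and the sampling constraint bounds its rate of growth from above. The two rules, with suitable sampling, match both bounds as soon as the Kullback--Leibler numbers are positive and finite. The argument is limited to first order. We do not address whether the second-order optimality established in \cite{ls} for full sampling can be achieved under a sampling constraint.

\begin{thebibliography}{99}

\bibitem{chernoff}
H.~Chernoff, ``Sequential design of experiments,'' \emph{Ann. Math. Statist.}, vol.~30, pp.~755--770, 1959.

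\bibitem{nitinawarat}
S.~Nitinawarat, G.~Atia, and V.~V. Veeravalli, ``Controlled sensing for multihypothesis testing,'' \emph{IEEE Trans. Autom. Control}, vol.~58, pp.~2451--2464, 2013.

\bibitem{cohen}
K.~Cohen and Q.~Zhao, ``Active hypothesis testing for anomaly detection,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, pp.~1432--1450, 2015.

\bibitem{tf23}
A.~Tsopelakos and G.~Fellouris, ``Sequential anomaly detection under sampling constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, 2023, arXiv:2111.09989.

\bibitem{tfm}
A.~Tsopelakos, G.~Fellouris, and O.~Milenkovic, ``Sequential anomaly identification with sampling constraints for composite hypotheses,'' arXiv:2611.10921, 2026.

\bibitem{sf}
Y.~Song and G.~Fellouris, ``Sequential multiple testing with generalized error control: An asymptotic optimality theory,'' \emph{Ann. Statist.}, vol.~47, pp.~1776--1803, 2019.

\bibitem{tf}
A.~Tsopelakos and G.~Fellouris, ``Sequential anomaly identification with observation control under generalized error metrics,'' arXiv:2412.04693, 2024.

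\bibitem{dk}
R.~Degenne and W.~M. Koolen, ``Pure exploration with multiple correct answers,'' in \emph{Advances in Neural Information Processing Systems}, 2019, arXiv:1902.03475.

\bibitem{ds}
R.~Degenne and G.~Serr\'e, ``The optimal rates of sequential testing and bandit identification,'' arXiv:2612.05673, 2026.

\bibitem{ls}
J.~Liu and Y.~Song, ``Sequential multiple testing: A second-order asymptotic analysis,'' arXiv:2603.04685, 2026.

\bibitem{gk21}
A.~Garivier and E.~Kaufmann, ``Nonasymptotic sequential tests for overlapping hypotheses applied to near-optimal arm identification in bandit models,'' \emph{Sequential Anal.}, vol.~40, pp.~61--96, 2021.

\bibitem{hoeffding}
W.~Hoeffding, ``Lower bounds for the expected sample size and the average risk of a sequential procedure,'' \emph{Ann. Math. Statist.}, vol.~31, pp.~352--368, 1960.

\bibitem{chow}
Y.~S. Chow and H.~Robbins, ``A renewal theorem for random variables which are dependent or non-identically distributed,'' \emph{Ann. Math. Statist.}, vol.~34, pp.~390--395, 1963.

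\bibitem{gk16}
A.~Garivier and E.~Kaufmann, ``Optimal best arm identification with fixed confidence,'' in \emph{Proc. Conference on Learning Theory}, 2016.

\bibitem{madow}
W.~G. Madow, ``On the theory of systematic sampling, II,'' \emph{Ann. Math. Statist.}, vol.~20, pp.~333--354, 1949.

\end{thebibliography}

\appendices

\section{}\label{app:A}

This appendix contains the deterministic arguments, which identify the constant and the leap rule in terms of $\Phi$.

\begin{IEEEproof}[Proof of Lemma \ref{lem:sort}]
Since $t^+$ is nondecreasing and $t^-$ is nonincreasing in $t$, the set $B_l$ carries the largest entries of $\lambda^+$, and $B_l^c$ the largest entries of $\lambda^-$. This proves the first claim. In increasing order, the entries of $\lambda^+$ on $B_l$ are $l^+$ zeros followed by $\hat\lambda_{1+l^-},\ldots,\hat\lambda_{|D|}$. This gives the first identity in \eqref{sorted}, and the second is symmetric.
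\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:const}]
By Lemma \ref{lem:sort} with $\lambda=c\mu$ and $D=A$, the maximum in \eqref{phi2} may be restricted to supersets and subsets of $A$. Let $B=A\cup G$, where $G\subseteq A^c$ and $|G|=l$. The corresponding term in \eqref{phi2} is $0$ if $l\ge k_1$, and otherwise it is
\[
\min\big\{S_{k_1-l}(c|\mu|;A),\ r\,S_{k_2}(c|\mu|;A^c\setminus G)\big\}.
\]
Its maximum over $c\in\cD(K)$ is $W(k_1-l,k_2,K,\bI_0(A),(J_i)_{i\in A^c\setminus G},r)$. Now $W$ does not depend on the order of a list and is nondecreasing in its entries. Hence the best $G$ consists of $l$ sources with the smallest $J_i$, and it yields $W_l$. In the same way, the subsets of $A$ yield the terms with $l\le0$. This proves \eqref{vW}. It also shows that $\Phi(c\mu)\ge W_l$ whenever $c$ attains $W_l$, which is the claim about maximizers.

For $A=\emptyset$ we have $W_l=r\,V(k_2,K,\bJ_l(\emptyset))$, $0\le l<k_1$, which is nondecreasing in $l$. The case $A=[M]$ is symmetric.
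\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:leap}]
If $B$ satisfies \eqref{cert}, then, by Lemma \ref{lem:sort}, \eqref{leap} holds with $l=|B|-|\fD_n|$. Since $a,b>0$, neither sum is empty, that is, $-k_2<l<k_1$.

Conversely, suppose that \eqref{leap} holds. If $0\le|\fD_n|+l\le M$, the declared set is $B_l$, and it satisfies \eqref{cert} by \eqref{sorted}. If $|\fD_n|+l>M$, we first lower $l$ to $M-|\fD_n|$. The first sum does not decrease, the second is infinite, and the declared set is still $[M]$. The case $|\fD_n|+l<0$ is symmetric.

Finally, if $\Phi(\Lambda(n))\ge b\vee ra$, then a maximizing set in \eqref{phi2} satisfies \eqref{cert}.
\end{IEEEproof}

\section{}\label{app:B}

This appendix contains the two estimates of Section \ref{sec:lb}.

\begin{IEEEproof}[Proof of Lemma \ref{lem:max}]
Since $\Phi$ is Lipschitz and $\epsilon$ is arbitrary, it suffices to prove a bound of the same form for each
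\[
\Lambda_i(n)-N_i(n)\mu_i=\sum_{m=1}^nR_i(m)\big(g_i(X_i(m))-\mu_i\big).
\]
Write $g_i-\mu_i=u+w$, where $u$ is $g_i\mathbf 1\{|g_i|\le\gamma\}$ minus its mean under $\Pro_A$. By \eqref{KL}, we can choose $\gamma$ so large that $\Exp_A|w(X_i(1))|\le\epsilon$.

Both $R_i(m)$ and $\{T\ge m\}$ are $\cF_{m-1}$-measurable, and $X_i(m)$ is independent of $\cF_{m-1}$. Hence the contribution of $w$ to the expected maximum is at most
\[
\sum_{m=1}^\infty\Exp_A\big[|w(X_i(m))|;\,T\ge m\big]\le\epsilon\,\Exp_A[T].
\]
For the same reason, $\xi_n:=\sum_{m\le n\wedge T}R_i(m)\,u(X_i(m))$ is a martingale with $\Exp_A[\xi_n^2]\le\gamma^2\,\Exp_A[T]$. By Doob's inequality, the contribution of $u$ is at most $2\gamma\sqrt{\Exp_A[T]}\le\epsilon\,\Exp_A[T]+\gamma^2/\epsilon$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:evid}]
Set $p_C:=\Pro_C(\Delta=B)$ for $C\subseteq[M]$. We may assume that $p_A>0$, and then every $p_C$ is positive by \eqref{wald}.

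Fix $\lambda\in\bR^M$. By Definition \ref{def:phi}, there is a set $U$ that satisfies (a) in the misclassification problem, and (b) or (c) in the familywise problem:
\begin{itemize}
\item[(a)] $|U|=k$ and $\sum_{i\in U}|\lambda_i|\le\Phi(\lambda)$;
\item[(b)] $U\subseteq B$, $|U|=k_1$ and $\sum_{i\in U}\lambda_i^+\le\Phi(\lambda)$;
\item[(c)] $U\subseteq B^c$, $|U|=k_2$ and $r\sum_{i\in U}\lambda_i^-\le\Phi(\lambda)$.
\end{itemize}
Let $s:=1$ in (a) and (b), and $s:=r$ in (c). Consider the set
\[
C:=(A\setminus U)\cup(U\setminus B),
\]
which agrees with $A$ outside $U$ and disagrees with $B$ everywhere on $U$. It equals $A\setminus U$ in (b) and $A\cup U$ in (c), so in all three cases $s(\lambda_A-\lambda_C)\le\Phi(\lambda)$. Under $\Pro_C$, the decision $B$ misclassifies all of $U$. Thus $p_C\le\alpha$ in (a) and (b), and $p_C\le\beta$ in (c), so in all three cases $h\le-s\log p_C$. Combining the two inequalities and using $\log x\le x$, we obtain
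\[
h-\Phi(\lambda)\ \le\ s\log\frac{e^{\lambda_C-\lambda_A}}{p_C}\ \le\ (1\vee r)\sum_{G\subseteq[M]}\frac{e^{\lambda_G-\lambda_A}}{p_G}.
\]
We substitute $\lambda=\Lambda(T)$ in the outer inequality and integrate over $\{\Delta=B\}$ with respect to $\Pro_A$. By \eqref{wald}, each of the $2^M$ fractions integrates to $1$, which proves \eqref{evid}. If $|B|<k_1$, then (b) cannot occur, and only $h\le r|\log\beta|$ is needed.
\end{IEEEproof}

\section{}\label{app:C}

This appendix contains the proofs for the policies of Sections \ref{sec:crit}--\ref{sec:corr}.

\begin{IEEEproof}[Proof of Theorem \ref{th:crit}]
(i) Write $\lambda:=\Lambda(T^*)$. By \eqref{wald}, for all $A,C\subseteq[M]$ and $t>0$,
\begin{equation}\label{markov}
\Pro_A(T^*<\infty,\ \lambda_C-\lambda_A\ge t)\le e^{-t}.
\end{equation}
If the sum-intersection rule misclassifies all sources in a set $U$ of size $k$, then $\lambda_{A\triangle U}-\lambda_A=\sum_{i\in U}|\lambda_i|\ge d$. A union bound over $U$ gives \eqref{err1}, since $\binom Mke^{-d}=\alpha$.

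If $U\subseteq\Delta_{leap}\setminus A$ has size $k_1$, let $U':=\{i\in U:\lambda_i>0\}$. By Lemma \ref{lem:leap}, $\lambda_{A\cup U'}-\lambda_A=\sum_{i\in U}\lambda_i^+\ge b$. There are at most $2^{k_1}\binom M{k_1}=\alpha e^b$ possible pairs $(U,U')$, so \eqref{markov} gives the first inequality in \eqref{err2}. The second is symmetric.

(ii) Fix $\epsilon>0$ with $(1-\epsilon)v_A>\epsilon$. Call a time $n$ \textit{bad} if $N_i(n)<(1-\epsilon)\,c_i^*(A)\,n$ for some $i$, and let $H$ be the number of bad times. By \eqref{crit}, $\Exp_A[H]<\infty$. For $n\ge0$, let $m$ be the last time in $\{0,\ldots,n\}$ that is not bad. Then $m\ge n-H$, and monotonicity and homogeneity give
\[
\Phi(N(n)\mu)\ \ge\ \Phi(N(m)\mu)\ \ge\ (1-\epsilon)\,v_A\,(n-H).
\]
Let $T:=\tau_h\wedge j$ for some $j\in\bN$, and take $n=T-1$. Since $\Phi(\Lambda(T-1))<h$, Lemma \ref{lem:max} yields
\[
(1-\epsilon)\,v_A\big(\Exp_A[T]-1-\Exp_A[H]\big)\le h+\epsilon\,\Exp_A[T]+Q_\epsilon.
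\]
Solving for $\Exp_A[T]$ and letting $j\to\infty$, we obtain
\[
\Exp_A[\tau_h]\le\frac{h+Q_\epsilon+v_A(1+\Exp_A[H])}{(1-\epsilon)v_A-\epsilon}.
\]
As $\epsilon$ is arbitrary, $\Exp_A[\tau_h]\lesssim h/v_A$. Finally, $T_{si}=\tau_d$ and $T_{leap}\le\tau_{b\vee ra}$, where $d\sim|\log\alpha|$ and $b\vee ra\sim|\log\alpha|$. Thus \eqref{AO} follows from (i) and Theorem \ref{th:lb}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:samp}]
Fix $A$. We first show that the number $H'$ of times $n\ge0$ with $\fD_n\ne A$ has finite mean. Set $Y_i(n):=e^{-\Lambda_i(n)/2}$ for $i\in A$, and $Y_i(n):=e^{\Lambda_i(n)/2}$ for $i\notin A$. By \eqref{KL}, $\eta_i:=1-\int\sqrt{f_{0i}f_{1i}}\,d\nu_i$ lies in $(0,1)$, and
\[
\Exp_A[Y_i(n)\,|\,\cF_{n-1}]=Y_i(n-1)\,\big(1-\eta_iR_i(n)\big).
\]
Under \eqref{prob}, we condition on $\cG_{n-1}$ and iterate, which gives
\[
\Exp_A[Y_i(n)]\le\prod_{m=1}^n\big(1-\eta_ic_0m^{-\delta}\big)\le\exp\big(-\eta_ic_0n^{1-\delta}\big).
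\]
Under \eqref{round}, the martingale $Y_i(n)(1-\eta_i)^{-N_i(n)}$ has mean $1$ and $N_i(n)\ge c_0n^{1-\delta}-1$, so $\Exp_A[Y_i(n)]\le(1-\eta_i)^{c_0n^{1-\delta}-1}$. If $\fD_n\ne A$, then $Y_i(n)\ge1$ for some $i$. Hence, in either case, $\Exp_A[H']\le\sum_{i,n}\Exp_A[Y_i(n)]<\infty$.

Now fix $i$ and $\epsilon>0$. By \eqref{design}, for all $n$ beyond a deterministic index,
\[
\sum_{m=1}^nc_i(m,\fD_{m-1})\ \ge\ \sum_{m=1}^nc_i(m,A)-H'\ \ge\ n\,(c_i^*(A)-\epsilon)-H'.
\]
Under \eqref{prob}, $N_i(n)$ differs from the left-hand side by a $\{\cG_n\}$-martingale with increments in $[-1,1]$, to which the Azuma--Hoeffding inequality applies. Under \eqref{round}, it differs by less than $1$. Therefore, for large $n$,
\[
\Pro_A\big(\pi_i(n)<c_i^*(A)-3\epsilon\big)\le\Pro_A(H'>\epsilon n)+e^{-\epsilon^2n/2},
\]
and the right-hand side is summable.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:fixed}]
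For $A=\emptyset$, the function $c\mapsto\Phi(c\mu)$ depends on $r$ only through a constant factor, so its maximizers do not depend on $r$. We take $r=1$, so that $v_\emptyset=V_0$. Since $T_{leap}\le\tau_{a\vee b}$ and $a\vee b\sim|\log\beta|$, the first claim follows from Theorem \ref{th:crit}(ii).

An admissible policy with $\Exp_\emptyset[T]<\infty$ has $\Pro_\emptyset(|\Delta|<k_1)\ge1-\alpha$. We sum \eqref{evid}, with $h=|\log\beta|$, over the sets with $|B|<k_1$. Since $\Phi\ge0$, the first inequality in \eqref{chain} then gives
\[
(V_0+\epsilon)\,\Exp_\emptyset[T]+Q_\epsilon\ge(1-\alpha)|\log\beta|-4^M.
\]
Hence $\cJ_\emptyset\gtrsim(1-\alpha)|\log\beta|/V_0$.

Conversely, fix $\alpha'\in(0,\alpha)$. With probability $\alpha-\alpha'$, observe nothing, stop at time $1$, and declare $[M]$. Otherwise, use the rounding rule based on \eqref{mix} and the leap rule with levels $(\alpha',\beta)$. This policy is admissible, and by the first claim
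\[
\cJ_\emptyset\lesssim(1-\alpha+\alpha')\,|\log\beta|/V_0.
\]
We then let $\alpha'\to0$. The case $A=[M]$ follows by exchanging the roles of the two hypotheses.
\end{IEEEproof}

\end{document}
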